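\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\prob}{\mbox{$2$-SCSS-$(k,1)$}}
\newcommand{\probgen}{\mbox{$2$-SCSS-$(k_1,k_2)$}}
\newcommand{\hs}{\textsc{Hitting Set}}

\title{Short Proofs of the Tight Bounds for Strongly Connected Steiner Subgraph on Two Terminals with Demands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \prob{} problem we are given an edge-weighted digraph on $n$ vertices with terminals $s$ and $t$, and we look for $k$ paths from $s$ to $t$ and one path from $t$ to $s$ of least total cost. Each $s\leadsto t$ path pays for all of its edges, and the $t\leadsto s$ path pays only for edges that no other path uses. Chitnis, Esfandiari, Hajiaghayi, Khandekar, Kortsarz and Seddighin [IPEC '14; Algorithmica '17] proved two matching bounds:
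\begin{itemize}
\item An optimum solution can be found in $n^{O(k)}$ time.
\item The problem is W[1]-hard, and an $f(k)\cdot n^{o(k)}$ time algorithm would contradict the Exponential Time Hypothesis (ETH).
\end{itemize}
We give short proofs of both. For the algorithm, one induction on the length of the $t\leadsto s$ path replaces the structural analysis of optimum solutions. For the lower bound, we replace the reduction from \textsc{Grid Tiling} by a reduction from \hs{} that uses only the weights $0$ and $1$ and leaves $k$ unchanged. It also shows that the problem is W[2]-hard.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The \textsc{Steiner Tree} problem asks for the cheapest way to connect a set of terminals in a graph. In a digraph one may ask that every terminal be able to reach every other one, and this gives the \textsc{Strongly Connected Steiner Subgraph} (SCSS) problem. Feldman and Ruhl~\cite{FR} solved SCSS with $p$ terminals in $n^{O(p)}$ time by means of a game in which tokens move through the graph. Feldmann and Marx~\cite{FM} later gave another approach, based on the width of minimal solutions. On the negative side, Guo et al.~\cite{GNS} proved W[1]-hardness with parameter $p$, and Chitnis et al.~\cite{CFHM} showed that an $f(p)\cdot n^{o(p/\log p)}$ time algorithm would contradict the ETH~\cite{IP}.

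\medskip
\noindent\textbf{The \prob{} Problem:}
Chitnis, Esfandiari, Hajiaghayi, Khandekar, Kortsarz and Seddighin~\cite{CEHKKS} introduced a variant \probgen{} with two terminals, in which $k_1$ paths are required in one direction and $k_2$ in the other. Their two main theorems concern the following case.

\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
\textbf{\prob}\\
\emph{Input}: A digraph $G=(V,E)$, weights $\omega:E\to\mathbb{R}^{\ge0}$, distinct vertices $s,t$, and an integer $k\ge1$.\\
\emph{Question}: Find $s\leadsto t$ paths $F_1,\dots,F_k$, not necessarily distinct, and a $t\leadsto s$ path $B$ that minimize the cost $\sum_{e\in E}\omega(e)\phi(e)$. Here $\phi(e)$ is the larger of the number of indices $i$ with $e\in F_i$ and the number ($0$ or $1$) of times that $B$ uses $e$.
\end{minipage}}
\end{center}

\noindent Equivalently, the cost of a solution is
\begin{equation}
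\label{eq:cost}
\sum_{i=1}^k\omega(F_i)\;+\;\omega\bigl(\{e\in B : e\text{ lies on none of }F_1,\dots,F_k\}\bigr).
\end{equation}

\subsection{Our Results and Techniques}

We give new proofs of both main theorems of~\cite{CEHKKS}. We know of no earlier proof of either one besides the original. The first is the algorithm.

\begin{theorem}
\label{thm:alg}
An optimum solution of \prob{} on an $n$-vertex digraph can be computed in $n^{O(k)}$ time.
\end{theorem}

The proof in~\cite{CEHKKS} first shows, by rerouting an optimum solution of minimum ``rank'', that the maximal subpaths shared by $B$ and each $F_i$ may be assumed to appear on the two paths in opposite orders. It then simulates such a solution in a token game modelled on that of~\cite{FR}. We keep the game, in a slightly different form, and we keep the device of treating repeated uses of an edge as parallel copies. What is new is the analysis, which involves no rerouting and no extremal choice. From \emph{any} solution we can delete a piece that pays for one move, so that what remains is a solution for the new state with a shorter $B$ (Lemma~\ref{lem:complete}).

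The second theorem is the lower bound.

\begin{theorem}
\label{thm:hard}
With parameter $k$, the \prob{} problem is W[1]-hard. Unless the ETH fails, there is no computable function $f$ for which it has an $f(k)\cdot n^{o(k)}$ time algorithm. Both statements hold even if all weights are $0$ or $1$.
\end{theorem}

This is the longer part of~\cite{CEHKKS}. The reduction there starts from a special form of \textsc{Grid Tiling}. It uses $k^2$ grid gadgets, two kinds of shortcuts and weights on three scales, and its converse direction takes nine lemmas. Our graph has one $s\leadsto t$ path for each element of a \hs{} instance. The $k$ forward paths select $k$ elements, and the path $B$ visits the sets one at a time. It gets through a set for free only by sharing an edge with a selected element of that set. The only hardness result we use is the one for $k$-\textsc{Clique}, from which~\cite{CEHKKS} also starts.

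Some ingredients of this reduction are familiar. Letting some paths make choices and another path check them goes back at least to Even, Itai and Shamir~\cite{EIS}. Bringmann et al.~\cite{BHMvL} represent each element of a \hs{} instance by a path in their work on \textsc{Steiner Multicut}. Rewarding $B$ for sharing edges is also the mechanism in~\cite{CEHKKS}.

\subsection{Notation}

We write $[k]=\{1,\dots,k\}$. Paths are directed and simple, and may have no edges. The weight of a shortest $u\leadsto v$ path in $G$ is $d(u,v)$, which is $\infty$ if there is no such path. For $\bar v=(v_1,\dots,v_k)\in V^k$, the vector $\bar v[i\leftarrow b]$ is obtained by replacing $v_i$ with $b$, and $s^k$ is the vector $(s,\dots,s)$. As usual, weights are added and compared in unit time.

\section{An $n^{O(k)}$ algorithm for \prob}
\label{sec:alg}

In Section~\ref{sec:networks} we allow the paths to have other endpoints. Section~\ref{sec:game} defines a token game on these endpoints, and Section~\ref{sec:correct} shows that the game computes the optimum.

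\subsection{States and Networks}
\label{sec:networks}

A \emph{network} $N$ is a finite multiset of edges of $G$. We view it as a multigraph on $V$, so two copies of an edge are different edges of $N$. Its weight $\omega(N)$ counts every copy.

\begin{definition}[\textbf{serving a state}]
\label{def:serve}
A \emph{state} is a pair $(\bar v,b)\in V^k\times V$. A network \emph{serves} $(\bar v,b)$ if it contains pairwise edge-disjoint paths $F_i:v_i\leadsto t$ for $i\in[k]$, and a path $B:t\leadsto b$. The path $B$ may share edges with the $F_i$.
\end{definition}

It is enough to exhibit walks with these properties, since a walk contains a path with the same endpoints.

Solving \prob{} amounts to finding a lightest network that serves $(s^k,s)$. Indeed, given a solution, the network with $\phi(e)$ copies of each edge $e$ serves $(s^k,s)$, and its weight is the cost of the solution. Conversely, if $N$ serves $(s^k,s)$, then its paths form a solution in which $\phi(e)$ is at most the multiplicity of $e$ in $N$.

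\subsection{The Token Game}
\label{sec:game}

The \emph{game graph} has a node for each state and one further node $\bot$. Its edges, called moves, leave a state $(\bar v,b)$ as follows. Moves of infinite cost are omitted.
\begin{enumerate}
\item \textbf{Backward Move}: for each $x\in V$, go to $(\bar v,x)$ at cost $d(x,b)$.
\item \textbf{Joint Move}: for each $i\in[k]$ and $x\in V$, go to $(\bar v[i\leftarrow b],x)$ at cost $d(v_i,x)+d(x,b)$.
\item \textbf{Final Move}: if $b=t$, go to $\bot$ at cost $\sum_{i=1}^k d(v_i,t)$.
\end{enumerate}
In the language of~\cite{FR,CEHKKS}, a joint move advances the $i$-th forward token to $x$ and then flips it with the backward token. Let $D(\bar v,b)$ be the distance from $(\bar v,b)$ to $\bot$ in the game graph.

\subsection{Reduction from \prob{} to the Token Game}
\label{sec:correct}

The next two lemmas show that $D(\bar v,b)$ is the least weight of a network serving $(\bar v,b)$.

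\begin{lemma}[\textbf{from moves to networks}]
\label{lem:sound}
A sequence of moves from $(\bar v,b)$ to $\bot$ of total cost $c$ yields a network of weight $c$ that serves $(\bar v,b)$.
\end{lemma}

\begin{proof}
For every term $d(\cdot,\cdot)$ in the cost of every move, take new copies of the edges of a corresponding shortest path. The resulting network has weight $c$. We show that it serves $(\bar v,b)$ by induction on the number of moves.

A final move supplies all the $F_i$, and $B$ has no edges. Otherwise the moves after the first supply paths $F_1,\dots,F_k,B$ for the next state. If the first move is a backward move, append its path $x\leadsto b$ to $B$. If it is a joint move, do the same, and also prepend its walk $v_i\leadsto x\leadsto b$ to $F_i$. The forward walks remain pairwise edge-disjoint because the copies are new.
\end{proof}

\begin{lemma}[\textbf{from networks to moves}]
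\label{lem:complete}
If $N$ serves $(\bar v,b)$, then $D(\bar v,b)\le\omega(N)$.
\end{lemma}

\begin{proof}
Let $F_1,\dots,F_k,B$ be as in Definition~\ref{def:serve}. We use induction on the number of edges of $B$. If there are none, then $b=t$, and the final move costs at most $\sum_i\omega(F_i)\le\omega(N)$. Otherwise let $e=(y,b)$ be the last edge of $B$.
\begin{itemize}
\item \textbf{$e$ lies on no $F_i$.} Then $N-e$ serves $(\bar v,y)$, using the same $F_i$ and the shorter path $B-e$. A backward move and the induction hypothesis give
\[
D(\bar v,b)\le d(y,b)+\omega(N-e)\le\omega(N).
\]

\item \textbf{$e$ lies on some $F_i$.} Let $P$ be the part of $F_i$ from $v_i$ to $b$. Let $x$ be the first vertex along $B$ that lies on $P$, and let $B'$ be the part of $B$ from $t$ to $x$. Since $y$ lies on $P$, the path $B'$ is shorter than $B$. By the choice of $x$, no edge of $B'$ has its tail on $P$, so $B'$ uses no edge of $P$. Hence $N-E(P)$ serves $(\bar v[i\leftarrow b],x)$, using $B'$, the rest of $F_i$ and the other $F_j$. As $P$ passes through $x$, we have $d(v_i,x)+d(x,b)\le\omega(P)$. A joint move and the induction hypothesis give
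\[
D(\bar v,b)\le\omega(P)+\omega(N-E(P))=\omega(N).\qedhere
\]
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
The game graph has $n^{k+1}+1$ nodes and $O(kn^{k+2})$ edges. We can therefore compute all distances in $G$, build the game graph and find a shortest path from $(s^k,s)$ to $\bot$ in $n^{O(k)}$ time. Lemma~\ref{lem:sound} turns this path into paths in a network of weight $D(s^k,s)$ that serves $(s^k,s)$. By Lemma~\ref{lem:complete} no such network is lighter, so these paths form an optimum solution. If $\bot$ is unreachable, the same lemma shows that there is no solution.
\end{proof}

\section{$f(k)\cdot n^{o(k)}$ Hardness for \prob}
\label{sec:hard}

We reduce from the following problem.

\begin{center}
\fbox{\begin{minipage}{0.8\textwidth}
\textbf{\hs}\\
\emph{Input}: A finite set $U$, subsets $S_1,\dots,S_m\subseteq U$ with $m\ge1$, and an integer $k\ge1$.\\
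\emph{Question}: Is there a set of at most $k$ elements of $U$ that meets every $S_j$?
\end{minipage}}
\end{center}

The digraph $G$ has vertices $h_0,\dots,h_m$, where $h_0=s$ and $h_m=t$, and two vertices $p_{u,j},q_{u,j}$ for each $u\in U$ and $j\in[m]$. Thus $n=2|U|m+m+1$. There are two kinds of edges.
\begin{itemize}
\item \textbf{Rows}: for each $u\in U$, add the path
\[
R_u:\quad s\to p_{u,1}\to q_{u,1}\to p_{u,2}\to q_{u,2}\to\dots\to p_{u,m}\to q_{u,m}\to t.
\]
\item \textbf{Return Edges}: for each $j\in[m]$ and $u\in S_j$, add $h_j\to p_{u,j}$ and $q_{u,j}\to h_{j-1}$.
\end{itemize}
The edges $e_{u,j}=(p_{u,j},q_{u,j})$ have weight $1$, and all other edges have weight $0$. In particular, each row has weight $m$. The number of $s\leadsto t$ paths required is the same $k$ as in the \hs{} instance.

\subsection{\hs{} has a solution $\Rightarrow$ \prob{} has a solution of cost $\le km$}

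\begin{lemma}
\label{lem:easy}
If some set of at most $k$ elements meets every $S_j$, then $G$ has a solution of cost $km$.
\end{lemma}

\begin{proof}
List the set as $u_1,\dots,u_k$, repeating elements if needed, and let $F_i=R_{u_i}$. For $j=m,\dots,1$, let $B$ follow $h_j\to p_{u,j}\to q_{u,j}\to h_{j-1}$, where $u$ is a listed element of $S_j$. Every edge of weight $1$ on $B$ lies on some $F_i$, so by~\eqref{eq:cost} the cost is $km$.
\end{proof}

\subsection{\prob{} has a solution of cost $\le km$ $\Rightarrow$ \hs{} has a solution}

\begin{lemma}
\label{lem:converse}
If $G$ has a solution $F_1,\dots,F_k,B$ of cost at most $km$, then some set of at most $k$ elements meets every $S_j$.
\end{lemma}

\begin{proof}
\emph{The forward paths are rows.} Give $h_j$ and $q_{u,j}$ level $j$, and give $p_{u,j}$ level $j-1$. An edge of weight $1$ raises the level by one, any other row edge preserves it, and a return edge lowers it by one. Since $s$ has level $0$ and $t$ has level $m$, the weight of an $s\leadsto t$ path is $m$ plus the number of its return edges. An $s\leadsto t$ path without return edges is a row. So by~\eqref{eq:cost} the paths $F_1,\dots,F_k$ are rows $R_{u_1},\dots,R_{u_k}$, they use up the whole budget, and every edge of weight $1$ on $B$ lies on one of them.

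\emph{The path $B$ checks every set.} Fix $j\in[m]$, and let $L$ consist of the vertices $h_\ell$, $p_{u,\ell}$ and $q_{u,\ell}$ with $\ell<j$ and $u\in U$. Then $s\in L$ and $t\notin L$, so $B$ enters $L$. The only edges entering $L$ are the edges $q_{u,j}\to h_{j-1}$ with $u\in S_j$, and the only edge entering $q_{u,j}$ is $e_{u,j}$. Hence $B$ contains $e_{u,j}$ for some $u\in S_j$. This edge has weight $1$ and lies on no row except $R_u$, so $u\in\{u_1,\dots,u_k\}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hard}}

We use two standard facts about $k$-\textsc{Clique} on graphs with $\nu$ vertices. It is W[1]-hard with parameter $k$~\cite{DF}. Unless the ETH fails, it has no $f(k)\cdot\nu^{o(k)}$ time algorithm for any computable $f$~\cite{CHKX}. The passage from $k$-\textsc{Clique} to \hs{} is folklore, and we include it for completeness.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
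Let $H$ be a simple undirected graph whose vertex set $W$ has size $\nu\ge k$, and let $\Gamma(w)$ be the set of neighbors of $w$. Take $U=[k]\times W$ and the sets
\[
\{i\}\times W\quad(i\in[k]),\qquad
\bigl(\{i\}\times(W\setminus\{w\})\bigr)\cup\bigl(\{j\}\times\Gamma(w)\bigr)\quad(i\ne j\in[k],\ w\in W).
\]
A set of at most $k$ elements meets all sets of the first kind exactly when it has the form $\{(i,w_i):i\in[k]\}$. It then meets the set indexed by $(i,j,w)$ exactly when $w\ne w_i$ or $w_j\in\Gamma(w)$. So it meets all the sets exactly when $w_1,\dots,w_k$ form a $k$-clique.

By Lemmas~\ref{lem:easy} and~\ref{lem:converse}, $H$ has a $k$-clique if and only if the digraph $G$ built from this instance has a solution of cost at most $km$. The construction takes polynomial time, keeps the parameter $k$, and has $n=O(k^3\nu^2)=O(\nu^5)$. This proves W[1]-hardness. It also turns an $f(k)\cdot n^{o(k)}$ time algorithm for \prob{} into an $f'(k)\cdot\nu^{o(k)}$ time algorithm for $k$-\textsc{Clique}, with $f'$ computable if $f$ is.
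\end{proof}

\begin{remark}
\label{rem:more}
\normalfont
Lemmas~\ref{lem:easy} and~\ref{lem:converse} give more than Theorem~\ref{thm:hard} asks for.
\begin{enumerate}
\item \hs{} is W[2]-hard with parameter $k$~\cite{DF}, and hence so is \prob.

\item The function $f$ need not be computable. Fix $k$, and take a CNF formula with $r$ variables and $c$ clauses. Following P\u{a}tra\c{s}cu and Williams~\cite{PW}, split the variables into $k$ blocks of size at most $\lceil r/k\rceil$, and let $U$ be the disjoint union of the sets of assignments to the blocks. Take one set per block, containing its assignments, and one set per clause, containing the block assignments that satisfy it. Some $k$ elements meet all these sets exactly when the formula is satisfiable, and $n=O(2^{r/k}(c+1))$. So an $O(n^\gamma)$ time algorithm for this $k$, with $\gamma\ge1$, decides satisfiability in time $2^{\gamma r/k}(r+c)^{O(1)}$. An $f(k)\cdot n^{o(k)}$ time algorithm would make $\gamma/k$ arbitrarily small, whatever $f$ is. This contradicts the ETH in the form given in~\cite{IP}: for some $\delta>0$, $3$-SAT cannot be solved in time $O(2^{\delta r})$.
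\end{enumerate}
\end{remark}

\section{Conclusions}
\label{sec:conclusions}

The $n^{O(k)}$ algorithm for \prob{} follows from an induction on the length of the $t\leadsto s$ path, and the matching lower bound follows from a direct encoding of \hs. The reduction is unconditional. The W[2]-hardness and the transfer of running times to $k$-\textsc{Clique} therefore keep their content whatever the status of the ETH (see~\cite{KPSXZ} for recent work on algorithms in its absence). The proof of Lemma~\ref{lem:complete} relies on there being a single $t\leadsto s$ path, since deleting $P$ could break a second one. It does not settle the question, raised in~\cite{CEHKKS}, of solving \probgen{} when $k_1,k_2\ge2$.

\end{document}
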